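\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\dx}{\partial_x}
\DeclareMathOperator{\rk}{rank}

\begin{document}

\title{Bi-Hamiltonian structures of KdV type:\\
  a short proof of the two-component classification}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  Lorenzoni, Savoldi and Vitolo determined by computer algebra the first-order
  Hamiltonian operators that are compatible with a two-component homogeneous
  Hamiltonian operator of order two or three. We give a short proof by hand.
  When the third-order operator is kept in factorized form, the Schouten
  bracket has three terms, and these must vanish separately. The Jacobi
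  identity of the first-order operator then says that a constant $2\times3$
  matrix has rank at most one. This also describes all compatible trios.
\end{abstract}

\section{Introduction}

A bi-Hamiltonian structure is often assembled from three mutually compatible
Hamiltonian operators, as Olver and Rosenau pointed out \cite{OR}. The model
is
\[
  P_1=\dx,\qquad Q_1=2u\dx+u_x,\qquad R_3=\dx^3 .
\]
Adding $R_3$ to $Q_1$ gives Magri's pair for the KdV equation \cite{magri},
and adding it to $P_1$ gives the Camassa--Holm pair.

Lorenzoni, Savoldi and Vitolo \cite{LSV} classified the two-component
analogues $(P_1,Q_1,R_n)$, $n=2,3$, in which the operators are homogeneous in
the sense of \cite{DN,DN2}. Write $p=u^1$, $q=u^2$. The normal forms of $R_n$
\cite{GP,Doyle,fpv1} from which they start are
\begin{gather*}
  R_2=J\dx^2,\qquad R_3^{(1)}=S\dx^3,\qquad\text{where}\quad
  J=\begin{pmatrix}0&1\\-1&0\end{pmatrix},\quad
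  S=\begin{pmatrix}0&1\\1&0\end{pmatrix},\\
  R_3^{(2)}=\dx\begin{pmatrix}0&\dx\frac1p\\[2pt]
    \frac1p\dx&\frac{q}{p^2}\dx+\dx\frac{q}{p^2}\end{pmatrix}\dx,\qquad
  R_3^{(3)}=\dx\begin{pmatrix}\dx&\dx\frac qp\\[2pt]
    \frac qp\dx&\frac{q^2+1}{2p^2}\dx+\dx\frac{q^2+1}{2p^2}\end{pmatrix}\dx .
\end{gather*}
The unknown is a skew-adjoint operator of hydrodynamic type,
\begin{equation}\label{P}
  P_1=g^{ij}(u)\dx+\Gamma^{ij}_k(u)u^k_x,\qquad g^{ij}=g^{ji},\qquad
  \Gamma^{ij}_k+\Gamma^{ji}_k=g^{ij}_{,k},
\end{equation}
where a comma denotes a partial derivative. Such an operator is determined by
$g$ and by the one-form $\omega=\Gamma^{12}_k\,du^k$. The classification
consists of the following four statements, in which the $c_i$ are constants.

\begin{theorem}\label{th1}
  The operator \eqref{P} is Hamiltonian and compatible with $R_2$ exactly when
  \[
    g^{11}=c_1p+c_2,\qquad g^{12}=\tfrac12c_3p+\tfrac12c_1q+c_5,\qquad
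    g^{22}=c_3q+c_4,
  \]
  and $\omega=\frac12c_3\,dp$. There is no constraint on the constants.
\end{theorem}

\begin{theorem}\label{th2}
  The operator \eqref{P} is Hamiltonian and compatible with $R_3^{(1)}$
  exactly when
  \[
    g^{11}=c_1p+c_2q+c_3,\qquad g^{12}=c_4p+c_1q+c_5,\qquad
    g^{22}=c_6p+c_4q+c_7,
  \]
  $\omega=\frac12(c_4\,dp+c_1\,dq)$, and
  \begin{equation}\label{q1}
    c_1c_4-c_2c_6=0,\qquad c_3c_4-c_2c_7=0,\qquad c_3c_6-c_1c_7=0.
  \end{equation}
\end{theorem}

\begin{theorem}\label{th3}
  The operator \eqref{P} is Hamiltonian and compatible with $R_3^{(2)}$
  exactly when
  \[
    g^{11}=c_1p+c_2q,\qquad g^{12}=c_4p+\frac{2c_3+c_2q^2}{2p},\qquad
    g^{22}=2c_4q+\frac{c_6-c_1q^2}{p}+c_5,
  \]
  $\omega=c_4\,dp-\frac12c_1\,dq$, and
  \begin{equation}\label{q2}
    c_2c_6+2c_1c_3=0,\qquad c_2c_5=0,\qquad c_1c_5=0.
  \end{equation}
\end{theorem}

\begin{theorem}\label{th4}
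  The operator \eqref{P} is Hamiltonian and compatible with $R_3^{(3)}$
  exactly when
  \begin{gather*}
    g^{11}=c_1p+c_2q+c_3,\qquad
    g^{12}=c_4p+\frac{c_2q^2+2c_3q-c_2}{2p},\\
    g^{22}=2c_4q+\frac{c_1+c_5q-c_1q^2}{p}+c_6,
  \end{gather*}
  $\omega=c_4\,dp-\frac12c_1\,dq$, and
  \begin{equation}\label{q3}
    c_2c_5+2c_1c_3=0,\qquad c_2c_6-2c_3c_4=0,\qquad c_1c_6+c_4c_5=0.
  \end{equation}
\end{theorem}

We allow $g$ to be degenerate, and this is why $\omega$ is listed. If
$\det g\ne0$, then by the Dubrovin--Novikov theorem \cite{DN} the operator
\eqref{P} is Hamiltonian if and only if $g$ is flat and the $\Gamma^{ij}_k$
are the contravariant symbols of its Levi-Civita connection. In that case
$\omega$ is determined by $g$, and the theorems are Theorems 1--4 of
\cite{LSV}, including the flatness of the listed metrics.

In \cite{LSV} these results were obtained with Maple and Reduce. Compatibility
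conditions in any number of components are now known: see \cite{SS,BKM,LV1}
for constant $R_3$, \cite{SS,LV2} for constant $R_2$, and the paper of
Lorenzoni, Opanasenko and Vitolo \cite{LOV} for arbitrary $R_3$ and weakly
nonlocal $P_1$. The last work is the closest to ours. It shows that $P_1$ is
built from commuting systems of conservation laws whose fluxes have the form
found in \cite{fpv3}. In particular, the conditions of
Proposition~\ref{pr:main} below are essentially the local two-component case
of those in \cite{LOV}. The proofs in \cite{LV2,LOV} expand the Schouten
bracket, bring it to a normal form, and show that most of its many
coefficients vanish as a consequence of a few.

Our contribution is a derivation that needs no such expansion. We use the
factorization of $R_3$, which goes back to Balandin and Pot\"emin \cite{BP},
before computing the bracket. After one integration by parts the whole bracket
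is the three-term expression \eqref{master}, so necessity and sufficiency are
read from the same formula. The three systems \eqref{q1}--\eqref{q3} then
come from one piece of $2\times2$ linear algebra. The only result quoted in
the proof is the standard criterion \eqref{schouten}.

Section~\ref{sec2} puts the operators in a convenient form. Section~\ref{sec3}
proves the theorems and describes the trios, and Section~\ref{sec4}
illustrates that description.

\section{Homogeneous operators and their brackets}\label{sec2}

All functions are real and smooth, and $u$ ranges over a connected open set,
with $p\neq0$ for $R_3^{(2)}$ and $R_3^{(3)}$. It is enough to argue on a
disc, because the $c_i$ are determined by the restriction of $g$ to any disc.
A prime stands for $\dx$, repeated indices are summed, $dx$ is omitted from
integrals, and $e_1,e_2$ is the standard basis of $\mathbb R^2$.

\subsection{The Schouten bracket}

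Let $\theta=(\theta_1,\theta_2)^T$ be anticommuting variables. For
skew-adjoint operators $P$, $R$ put $\hat P=\frac12\int\theta\cdot P\theta$
and
\begin{equation}\label{schouten}
  [P,R]=\int\frac{\delta\hat P}{\delta u^k}\,(R\theta)^k
  +\frac{\delta\hat R}{\delta u^k}\,(P\theta)^k ,
\end{equation}
where densities are taken modulo total derivatives. Then $P$ is Hamiltonian if
and only if $[P,P]=0$, and two Hamiltonian operators are compatible if and
only if $[P,R]=0$ \cite[Chapter 7]{Olver}.

We can evaluate \eqref{schouten} along a curve $u(x)$ on three vector
functions of $x$: a product of three factors linear in $\theta$ becomes the
determinant of their values on the three functions. The last function, called
$h$, will always have compact support. If the bracket vanishes, then so does
the resulting integral, whatever the other two functions are.

Let $L$ be a homogeneous matrix operator of order $n\ge1$ with invertible
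leading coefficient. We use two elementary rules.
\begin{itemize}
\item[(A)] \emph{If a matrix $M(u)$ satisfies $\int Mu'\cdot Lh=0$ for all
    $u(x)$ and $h$, then $M=0$.} Indeed $L^*(Mu')=0$, and the coefficient of
  $\dx^{n+1}u$ in this expression is an invertible matrix times $M$.
\item[(B)] \emph{If, for some $i$, a function $E(u)$ satisfies
    $\int E\mu\,(Lh)_i=0$ for all $u(x)$, $h$ and all functions $\mu(x)$, then
    $E=0$.} Indeed $E\,(Lh)_i=0$ pointwise, and $(Lh)_i$ can be made non-zero
  at any given point.
\end{itemize}

\subsection{First-order operators}

We first reduce $P_1$ to what is classically called Liouville form.

\begin{lemma}\label{le:liouville}
  Let $R$ be one of the four normal forms. If $[P_1,R]=0$, then
  \begin{equation}\label{liouville}
    P_1=\dx\circ r+r^T\dx,\qquad\text{that is,}\qquad
    g=r+r^T,\quad\Gamma^{ij}_k=r^{ij}_{,k},
  \end{equation}
  for a matrix $r(u)$, defined up to a constant skew-symmetric summand.
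\end{lemma}

\begin{proof}
  Only derivatives of $\theta$ occur in $R\theta$ and in
  $\delta\hat R/\delta u$. Modulo terms containing $\theta'$ we have
  $\delta\hat P_1/\delta u^k
  =(\Gamma^{12}_{l,k}-\Gamma^{12}_{k,l})u^l_x\,\theta_1\theta_2$. So the value
  of $[P_1,R]$ on $(e_1,e_2,h)$ is
  $\int(\Gamma^{12}_{l,k}-\Gamma^{12}_{k,l})u^l_x\,(Rh)^k$, and $d\omega=0$ by
  (A). Choose $r^{12}$ with $dr^{12}=\omega$, and put $r^{21}=g^{12}-r^{12}$,
  $r^{11}=\frac12g^{11}$, $r^{22}=\frac12g^{22}$.
\end{proof}

From now on $P_1$ has the form \eqref{liouville}. Let $V^j$ be the Jacobian
matrix of the $j$-th column of $r$, so that $(V^j)^i_k=r^{ij}_{,k}$. Since
$\hat P_1=\int r^{ij}\theta_j\theta_i'$, we have
\begin{equation}\label{dP}
  \frac{\delta\hat P_1}{\delta u^k}=r^{ij}_{,k}\,\theta_j\theta_i' .
\end{equation}
The next lemma is a special case of the conditions in \cite{DN,Gr}.

\begin{lemma}\label{le:jacobi}
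  The operator \eqref{liouville} is Hamiltonian if and only if $V^1g$ and
  $V^2g$ are symmetric and $V^1V^2=V^2V^1$.
\end{lemma}

\begin{proof}
  Put $\alpha^j=(V^jg)^{12}-(V^jg)^{21}$. From \eqref{dP} and
  $P_1\theta=g\theta'+V^mu'\,\theta_m$ we get
  \[
    \tfrac12[P_1,P_1]=\int\alpha^j\,\theta_j\theta_1'\theta_2'
    -\theta_1\theta_2\;\theta'\cdot(V^1V^2-V^2V^1)u' .
  \]
  So the conditions are sufficient. Conversely, let the bracket vanish.
  Evaluation on $(e_1,e_2,h)$ gives $V^1V^2=V^2V^1$ by (A). Evaluation on
  $(e_j,f,h)$ with $f'=\mu e_1$ then gives $\alpha^j=0$ by (B).
\end{proof}

\subsection{Third-order operators}

The three third-order operators have the common form
\begin{equation}\label{factor}
  R_3=\dx\circ\psi^{-T}\eta\,\dx\circ\psi^{-1}\dx .
\end{equation}
For $R_3^{(1)}$ take $\psi=I$ and $\eta=S$. For the other two take
\begin{equation}\label{psi}
  \psi=\begin{pmatrix}1&-q\\0&p\end{pmatrix},\qquad
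  \psi^{-1}=\begin{pmatrix}1&q/p\\0&1/p\end{pmatrix},
\end{equation}
with $\eta=S$ for $R_3^{(2)}$ and $\eta=I$ for $R_3^{(3)}$. This is seen by
multiplying the matrices and using
$a\dx\circ b+b\dx\circ a=ab\,\dx+\dx\circ ab$ in the lower right entry.

Let $\psi_i^\gamma$ be the entry of $\psi$ in row $i$ and column $\gamma$. In
all three cases $\eta^2=I$ and
\begin{equation}\label{skew}
  \psi^\gamma_{i,k}=-\psi^\gamma_{k,i}=\text{const}.
\end{equation}
We give names to the intermediate stages of \eqref{factor} and to the inverse
of its leading coefficient:
\[
  \chi=\psi^{-1}\theta',\qquad \xi=\psi^{-T}\eta\chi',\qquad
  \ell=\psi\eta\psi^T .
\]
Thus
\begin{equation}\label{chain}
  \theta'=\psi\chi,\qquad \psi\chi'=\ell\xi,\qquad R_3\theta=\xi',\qquad
  \hat R_3=-\tfrac12\int\chi\cdot\eta\chi' .
\end{equation}
Varying $u$ with $\theta$ fixed gives
$\delta\chi=-\psi^{-1}(\delta\psi)\chi$, hence
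$\delta\hat R_3=-\int\delta\chi\cdot\eta\chi'=\int(\delta\psi)\chi\cdot\xi$.
By \eqref{skew},
\begin{equation}\label{dR}
  \frac{\delta\hat R_3}{\delta u^i}=-\psi^\gamma_{i,k}\,\chi_\gamma\xi^k .
\end{equation}

\section{Compatible operators and trios in two components}\label{sec3}

\subsection{Case $R_2$}

\begin{proof}[Proof of Theorem~\ref{th1}]
  By \eqref{dP}, $[P_1,R_2]=\int\theta_j\;\theta'\cdot V^jJ\theta''$. Fix $j$
  and put $M=V^jJ$. The value of the bracket on $(e_j,f,h)$ is
  \[
    \int f'\cdot Mh''-h'\cdot Mf''
    =\int f'\cdot\bigl((M+M^T)h''+(M^T)'h'\bigr).
  \]
  If it always vanishes, then $M$ is skew-symmetric and constant. This means
  that $V^j=\kappa^jI$ with $\kappa^j$ constant, or
  $r^{ij}=\kappa^ju^i+\text{const}$. With
  $(\kappa^1,\kappa^2)=\frac12(c_1,c_3)$ we obtain the stated $g$ and
  $\omega$.

  Conversely, let $V^j=\kappa^jI$. Since
  $\theta'\cdot J\theta''=(\theta_1'\theta_2')'$, we have
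  $[P_1,R_2]=-\int\kappa^j\theta_j'\theta_1'\theta_2'=0$. The matrices $V^j$
  are scalar, so $P_1$ is Hamiltonian by Lemma~\ref{le:jacobi}.
\end{proof}

\subsection{Case $R_3$: the bracket}

Define a matrix $Z$ and one-forms $F^{\beta\gamma}=F^{\beta\gamma}_kdu^k$ by
\[
  Z=\psi^Tr,\quad\text{that is,}\quad Z^{\gamma j}=\psi_i^\gamma r^{ij},
  \qquad\qquad
  F^{\beta\gamma}=\psi_j^\beta\,dZ^{\gamma j}-Z^{\gamma j}\,d\psi_j^\beta .
\]

\begin{proposition}\label{pr:main}
  For every operator \eqref{liouville},
  \begin{equation}\label{master}
    -[P_1,R_3]=\int (Z^{\gamma j}_{,k})'\,\theta_j\chi_\gamma\xi^k
    +\theta_j\;\xi\cdot\ell V^j\xi
    +F^{\beta\gamma}_k\,\chi_\beta\chi_\gamma\xi^k .
  \end{equation}
  The bracket vanishes if and only if
  \begin{itemize}
  \item[\rm(i)] the entries of $Z$ are affine functions of $u$;
  \item[\rm(ii)] $\ell V^1$ and $\ell V^2$ are symmetric;
  \item[\rm(iii)] $F^{12}=F^{21}$.
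  \end{itemize}
\end{proposition}

\begin{proof}
  Insert \eqref{dP}, \eqref{dR} and $R_3\theta=\xi'$ in \eqref{schouten}, and
  integrate the first summand by parts:
  \[
    -[P_1,R_3]=\int K_k\,\xi^k,\qquad
    K_k=(r^{ij}_{,k}\theta_j\theta_i')'
    -\psi^\gamma_{i,k}\chi_\gamma(P_1\theta)^i .
  \]
  Since $\theta'=\psi\chi$ and
  $\psi_i^\gamma r^{ij}_{,k}=Z^{\gamma j}_{,k}-\psi^\gamma_{i,k}r^{ij}$, we
  have
  \[
    r^{ij}_{,k}\theta_j\theta_i'=Z^{\gamma j}_{,k}\theta_j\chi_\gamma
    +\psi^\gamma_{i,k}\chi_\gamma\,r^{ij}\theta_j,\qquad
    (P_1\theta)^i=(r^{ij}\theta_j)'+Z^{\gamma i}\chi_\gamma .
  \]
  The two terms of $K_k$ containing $(r^{ij}\theta_j)'$ cancel. As the
  $\psi^\gamma_{i,k}$ are constant, there remains
  \begin{align*}
    K_k&=(Z^{\gamma j}_{,k}\theta_j\chi_\gamma)'
    -\psi^\gamma_{i,k}r^{ij}\,\theta_j\chi_\gamma'
    -\psi^\beta_{j,k}Z^{\gamma j}\chi_\beta\chi_\gamma\\
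    &=(Z^{\gamma j}_{,k})'\,\theta_j\chi_\gamma
    +r^{ij}_{,k}\,\theta_j\,\psi_i^\gamma\chi_\gamma'
    +F_k^{\beta\gamma}\chi_\beta\chi_\gamma .
  \end{align*}
  Together with $\psi\chi'=\ell\xi$ this proves \eqref{master}. The variables
  $\chi$ and $\xi$ anticommute, so (i), (ii) and (iii) annihilate the first,
  second and third term respectively.

  Conversely, suppose that \eqref{master} vanishes. Write $\chi(f)$ and
  $\xi(f)$ for the values of $\chi$ and $\xi$ on a function $f$. Along a given
  curve, either of them can be prescribed at will, and $f$ is then found by
  integration. Note that $\chi(e_j)=0$, and that $\xi(f)=0$ whenever $\chi(f)$
  is constant. We isolate the three terms in turn.

  First evaluate on $(e_j,f,h)$ with $\chi(f)=e_\gamma$. Only the first term
  contributes, and it gives $\int Z^{\gamma j}_{,kl}u^l_x\,\xi^k(h)=0$. Rule
  (A) yields (i), and the first term disappears.

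  Next evaluate on $(e_j,f,h)$ with $\xi(f)=\mu e_1$. Only the second term
  contributes, and it gives
  $\int\bigl((\ell V^j)_{12}-(\ell V^j)_{21}\bigr)\mu\,\xi^2(h)=0$. Rule (B)
  yields (ii).

  What is left is $\int G^\gamma\chi_1\chi_2\chi_\gamma'$, where
  $G=\eta\psi^{-1}(F^{12}-F^{21})$ and one-forms are read as columns. Evaluate
  it on $(f,\tilde f,h)$ with $\chi(f)=e_1$ and $\chi(\tilde f)=\nu e_1$,
  where $\nu'=\mu$. This gives $\int G^1\mu\,\chi_2(h)=0$, so $G^1=0$ by (B).
  Exchanging the indices $1$ and $2$ gives $G^2=0$, and (iii) follows.
\end{proof}

\subsection{Case $R_3$: the linear conditions}\label{sec:linear}

Put $W^j=\psi^TV^j\psi^{-T}$. Since $\ell V^j=\psi\,\eta W^j\psi^T$, condition
(ii) says that $\eta W^j$ is symmetric. For $\eta=S$ this means that the two
diagonal entries of $W^j$ are equal.

\emph{The operator $R_3^{(1)}$.} Here $Z=r$ and $W^j=V^j$. Condition (iii)
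reads $dr^{21}=dr^{12}$, so we may take $r=\frac12g$. Then (i) says that $g$
is affine, and (ii) says that $g^{11}_{,1}=g^{12}_{,2}$ and
$g^{12}_{,1}=g^{22}_{,2}$. These are the $g$ and $\omega$ of
Theorem~\ref{th2}.

\emph{The operators $R_3^{(2)}$ and $R_3^{(3)}$.} By (i) we can write
\[
  Z^{1j}=a^j=a^j_0+a^j_1p+a^j_2q,\qquad Z^{2j}=b^j=b^j_0+b^j_1p+b^j_2q,
\]
where upper labels on $a$ and $b$ are indices. By \eqref{psi},
\begin{equation}\label{rab}
  r^{1j}=a^j,\qquad r^{2j}=(b^j+qa^j)/p .
\end{equation}
We fix the free constant in $r^{12}$ by $a^2_0=0$. Condition (iii) is
\[
  db^1=p\,da^2-q\,da^1+a^1dq-a^2dp=a^1_0\,dq+(a^1_1+a^2_2)(p\,dq-q\,dp),
\]
that is,
\begin{equation}\label{lin1}
  a^2_2=-a^1_1,\qquad b^1_1=0,\qquad b^1_2=a^1_0 .
\end{equation}
The rows of $\psi^TV^j$ are $da^j$ and
$p\,dr^{2j}-q\,da^j=db^j-r^{2j}dp+a^jdq$. Hence
\begin{equation}\label{W}
  pW^j=\begin{pmatrix}a^j_1&a^j_2\\ b^j_1-r^{2j}&b^j_2+a^j\end{pmatrix}
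  \begin{pmatrix}p&0\\q&1\end{pmatrix}
  =a^jI+\begin{pmatrix}-a^j_0&a^j_2\\-b^j_0&b^j_2\end{pmatrix},
\end{equation}
and (ii) becomes
\begin{equation}\label{lin2}
  b^j_2=-a^j_0\quad\text{for }R_3^{(2)},\qquad\qquad
  b^j_0=-a^j_2\quad\text{for }R_3^{(3)}\qquad(j=1,2).
\end{equation}
In each case \eqref{lin1} and \eqref{lin2} leave six free constants, which we
name as follows:
\begin{align*}
  R_3^{(2)}:&\qquad \begin{pmatrix}a^1&a^2\\b^1&b^2\end{pmatrix}
  =\frac12\begin{pmatrix}c_1p+c_2q&2c_4p-c_1q\\2c_3&c_5p+c_6\end{pmatrix},\\
  R_3^{(3)}:&\qquad \begin{pmatrix}a^1&a^2\\b^1&b^2\end{pmatrix}
  =\frac12\begin{pmatrix}c_1p+c_2q+c_3&2c_4p-c_1q\\
    c_3q-c_2&c_6p+c_5q+c_1\end{pmatrix}.
\end{align*}
By \eqref{rab} we have $g^{11}=2a^1$, $g^{12}=a^2+(b^1+qa^1)/p$,
$g^{22}=2(b^2+qa^2)/p$ and $\omega=da^2$. These are the expressions in
Theorems~\ref{th3} and~\ref{th4}.

\subsection{Case $R_3$: the quadratic conditions}

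\begin{proof}[Proof of Theorems~\ref{th2}, \ref{th3} and \ref{th4}]
  Lemma~\ref{le:liouville}, Proposition~\ref{pr:main} and
  Subsection~\ref{sec:linear} show that $[P_1,R_3]=0$ exactly when $g$ and
  $\omega$ have the stated form, with arbitrary $c_i$. It remains to decide
  when such a $P_1$ is Hamiltonian.

  By (ii), $V^jg\ell-g\ell V^j=\bigl(V^jg-(V^jg)^T\bigr)\ell$. So
  Lemma~\ref{le:jacobi} asks that $V^1$, $V^2$ and $g\ell$ commute pairwise.
  Conjugation by $\psi^T$ turns these matrices into $W^1$, $W^2$ and
  $W^0=\psi^Tg\psi\,\eta$. For $R_3^{(1)}$ we have $W^0=gS$, and in the other
  two cases
  \begin{equation}\label{W0}
    W^0=\bigl(Z\psi+(Z\psi)^T\bigr)\eta
    =\begin{pmatrix}2a^1&b^1+pa^2-qa^1\\
      b^1+pa^2-qa^1&2(pb^2-qb^1)\end{pmatrix}\eta .
  \end{equation}

  Each of $W^0,W^1,W^2$ is a matrix $X$ with $\eta X$ symmetric. Up to a
  scalar summand, such a matrix is described by the vector
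  \[
    \langle X\rangle=\begin{pmatrix}X_{12}\\X_{21}\end{pmatrix}
    \quad\text{if }\eta=S,\qquad\qquad
    \langle X\rangle=\begin{pmatrix}X_{12}\\X_{22}-X_{11}\end{pmatrix}
    \quad\text{if }\eta=I .
  \]
  For two such matrices, $XY-YX$ equals
  $\det(\langle X\rangle,\langle Y\rangle)$ times $\operatorname{diag}(1,-1)$
  in the first case, and times $J$ in the second. We read off the three
  vectors from $r=\frac12g$ for $R_3^{(1)}$, and from \eqref{W} and \eqref{W0}
  otherwise. They are expressed through the columns $C_1,C_2,C_3$ of a
  constant matrix $C$:
  \begin{equation}\label{table}
    \begin{array}{c|c|c|c|c}
      &C&\langle W^1\rangle&\langle W^2\rangle&\langle W^0\rangle\\[2pt]\hline
      &&&&\\[-9pt]
      R_3^{(1)}&\begin{pmatrix}c_2&c_1&c_3\\c_4&c_6&c_7\end{pmatrix}
      &\dfrac{C_1}{2}&\dfrac{C_2}{2}&qC_1+pC_2+C_3\\[14pt]
      R_3^{(2)}&\begin{pmatrix}c_2&c_1&0\\-2c_3&c_6&c_5\end{pmatrix}
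      &\dfrac{C_1}{2p}&-\dfrac{C_2}{2p}&qC_1+pC_2+p^2C_3\\[14pt]
      R_3^{(3)}&\begin{pmatrix}c_2&c_1&c_4\\2c_3&-c_5&c_6\end{pmatrix}
      &\dfrac{C_1}{2p}&-\dfrac{C_2}{2p}&-\dfrac{1+q^2}{2}C_1-pq\,C_2+p^2C_3
    \end{array}
  \end{equation}
  In every row the three vectors span the same space as $C_1,C_2,C_3$. Hence
  $P_1$ is Hamiltonian if and only if
  \[
    \rk C\le1 .
  \]
  Up to sign, the $2\times2$ minors of the three matrices $C$ are the
  left-hand sides of \eqref{q1}, \eqref{q2} and \eqref{q3}.
\end{proof}

The table also explains the observation of \cite{LSV} that flatness adds
nothing to the Levi-Civita conditions. Those conditions are the symmetry of
$V^1g$ and $V^2g$, that is,
$\det(C_1,\langle W^0\rangle)=\det(C_2,\langle W^0\rangle)=0$. The
coefficients of $C_1,C_2,C_3$ in $\langle W^0\rangle$ are linearly independent
functions, so these two identities already force all three minors to vanish.

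\subsection{Trios}

The case-by-case lists of pencils in \cite[Section 3]{LSV} can now be replaced
by one statement.

\begin{corollary}\label{co:trios}
  Let $P_1$ and $Q_1$ be Hamiltonian operators of the form \eqref{P},
  compatible with the same normal form $R_n$. If $n=2$, they are compatible
  with each other. If $n=3$, let $C$ and $D$ be their matrices in
  \eqref{table}. Then they are compatible if and only if the six columns of
  $C$ and $D$ span at most a line, or their four rows span at most a line.
\end{corollary}

\begin{proof}
  The operators are compatible if and only if $P_1+Q_1$ is Hamiltonian, and
  all four families depend linearly on the constants. This settles $n=2$. For
  $n=3$ the condition is $\rk(C+D)\le1$, and the claim is clear if $C$ or $D$
  is zero. Otherwise write $C=vw^T$ and $D=\tilde v\tilde w^T$. Then
  $C+D=(v\ \tilde v)(w\ \tilde w)^T$ has rank two exactly when both pairs
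  $v,\tilde v$ and $w,\tilde w$ are independent.
\end{proof}

\section{Examples}\label{sec4}

We compare Corollary~\ref{co:trios} with some of the pencils in \cite{LSV}.
The constants of $Q_1$ are denoted by $d_i$.

\subsection{Case $R_3^{(1)}$: water waves and the coupled Harry Dym system}

The dispersive water wave trio has $c_2=-\frac12$, $c_5=1$, $d_4=\frac12$,
and the coupled Harry Dym trio has $c_1=-\frac12$, $d_5=-\alpha$,
$d_6=\frac12$, all other constants being zero. The rows of $C$ and $D$ are
multiples of $(1,0,0)$ in the first case and of $(0,1,0)$ in the second. Both
trios therefore satisfy the row alternative.

\subsection{Case $R_3^{(3)}$: pencils with $c_2\neq0$}

If $d_2\ne0$ as well, the column alternative is $d_3=d_2c_3/c_2$, and the row
alternative is $d_1=d_2c_1/c_2$, $d_4=d_2c_4/c_2$. This is the entry
$g_{\lambda,11}$ of \cite[Theorem 7]{LSV}.

If $d_2=d_3=0$, the row alternative forces $D=0$. So the pencil is compatible
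exactly when the column alternative holds, that is, when
\[
  d_5=-\frac{2c_3d_1}{c_2},\qquad d_6=\frac{2c_3d_4}{c_2}.
\]
This corrects misprints in the entries $g_{\lambda,13}$ and $g_{\lambda,14}$
of the arXiv version of that theorem.

Matrices of size $2\times3$ and rank at most one also occur in \cite{LLOV},
where they describe commuting pairs of affine two-component fluxes.

\end{document}
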